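# All finite-dimensional modules over sl(m|n): quivers, relations and Koszulity in arbitrary atypicality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe every block of the category of all finite-dimensional sl(m|n)-modules by an explicit quiver with relations. The atypicality is arbitrary and the Cartan subalgebra need not act semisimply. We prove that the resulting algebras are Koszul, compute all Ext groups between simple modules, and classify the generalized highest weight modules outside the maximally atypical blocks of sl(n|n).

## 1. Introduction

Let $\mathfrak s=\mathfrak{sl}(m|n)$ over $\mathbb C$, with $m,n\ge1$. Let $\mathcal C$ be the category of all finite-dimensional $\mathfrak s$-supermodules with even homomorphisms. We have
$$\mathfrak s_0=\mathfrak{sl}(m)\oplus\mathfrak{sl}(n)\oplus\mathbb C\zeta,\qquad \zeta=\operatorname{diag}(\tfrac1m,\dots,\tfrac1m\,|\,\tfrac1n,\dots,\tfrac1n).$$
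Let $t$ denote the nilpotent part of the action of $\zeta$. Since $\operatorname{ad}\zeta$ is semisimple, $t$ commutes with $\mathfrak s$ and with all homomorphisms. The weight modules are those with $t=0$.

### Previous results

* Su [Su] and, independently, Germoni [Ge] classified the indecomposable objects of $\mathcal C$ of atypicality $r\le1$. Typical blocks are categories of nilpotent $\mathbb C[t]$-modules. Germoni also showed that the problem is wild for $m,n\ge2$. In general one therefore asks for a quiver with relations rather than a list.
* Brundan and Stroppel [BS4] treated every $r$, but only for weight modules. They identified a block of $GL(m|n)$ with modules over the arc algebra $K_r^\infty$, which is Koszul [BS2].
* For $r\ge2$ and $t\neq0$ there are partial results, such as the iterated self-extensions of Kac modules in [TJG] and the computation of $H^1$ and $H^2$ with simple coefficients in [SZ].

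To my knowledge, the blocks of $\mathcal C$ with $r\ge2$ have not been described. We describe them here, using the results of Brundan and Stroppel as input.

### The algebra $A_r$

Fix $r\ge1$. Let $\Lambda$ be the set of $r$-element subsets $a=\{a_1<\dots<a_r\}$ of $\mathbb Z$, ordered componentwise. The *diagram* of $a$ is the unique noncrossing diagram in the lower half-plane consisting of $r$ cups with left endpoints $a_1,\dots,a_r$ and a vertical ray at every integer not on a cup. Cups and rays are called *arcs*. Put
$$O_a=\{\lambda\in\Lambda:\lambda\text{ contains exactly one endpoint of each cup of }a\},$$
and write $O_{ab}=O_a\cap O_b$ and $O_{abc}=O_a\cap O_b\cap O_c$.

Call $a,b$ *adjacent* if their diagrams differ by one of the following replacements, where $i<j<k<l$:
$$\text{cups }(i,l),(j,k)\ \leftrightarrow\ \text{cups }(i,j),(k,l);\qquad \text{ray }i,\ \text{cup }(j,k)\ \leftrightarrow\ \text{cup }(i,j),\ \text{ray }k.$$
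Adjacent elements are comparable. For adjacent $a,b$ we have $a\in O_b$ if and only if $b<a$.

Let $V_a$ be the vector space with basis $t$ and the symbols $X_\alpha$, for $\alpha$ a cup of $a$. If $\alpha$ is the ray at $i$, put $X_\alpha=(-1)^{i+1}t$. If an adjacent $b$ is obtained by replacing the arcs $\alpha,\beta$ of $a$, put
$$\ell_{ab}=\tfrac12(X_\alpha+X_\beta)\in V_a.$$

**Definition.** $A_r$ is the algebra of the quiver with vertex set $\Lambda$ and one arrow $x_{ab}$ for each ordered adjacent pair, subject to the relations

* **(R1)** $x_{ab}x_{bc}=0$ if $O_{abc}=\emptyset$;
* **(R2)** $x_{ab}x_{bc}=x_{ab'}x_{b'c}$ if $a\ne c$ and both $O_{abc}$ and $O_{ab'c}$ are nonempty;
* **(R3)** $\sum_b\kappa_b\,x_{ab}x_{ba}=0$ whenever $\sum_b\kappa_b\ell_{ab}=0$ in $V_a$, with $\kappa_b\in\mathbb C$.

A module is *nilpotent* if all sufficiently long paths act as zero. The formula $\tau(x_{ab})=\sqrt{-1}\,x_{a+1,b+1}$ defines an automorphism of $A_r$. The orbit algebra $A_r/\tau^N$ has one vertex for each orbit of the shift by $N$. Its morphism spaces are $\bigoplus_k1_aA_r1_{b+kN}$, and they are composed using $\tau^N$.

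### New results

**Theorem A.** Let $\mathcal B$ be a block of $\mathcal C$ of atypicality $r\ge1$.

1. Unless $m=n=r$, the block $\mathcal B$ is equivalent to the category of finite-dimensional nilpotent $A_r$-modules. In particular it depends only on $r$.
2. If $m=n=r$, the same holds with $A_r/\tau^N$ in place of $A_r$, where $N=1$ for $n$ even and $N=2$ for $n$ odd.

For $r=1$ the relations just say that two consecutive arrows in the same direction compose to zero. This is the case treated by Su and Germoni.

Write $L(a)$ for the simple module at the vertex $a$. Let $p_{\mu,a}(q)$ be the Kazhdan–Lusztig polynomials of $K_r^\infty$, which are given explicitly in [BS2, §5].

**Theorem B.** The algebra $A_r$ is Koszul. In case 1 of Theorem A,
$$\sum_{i\ge0}\dim\operatorname{Ext}^i_{\mathcal C}(L(a),L(c))\,q^i=(1-q^2)\sum_{\mu\in\Lambda}p_{\mu,a}(q)\,p_{\mu,c}(q).$$
In case 2, the right side is to be summed over the shifts $c+kN$, $k\in\mathbb Z$.

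A *generalized highest weight module* is a module generated by a generalized weight vector that is killed by the positive root vectors. Let $\Gamma_\lambda$ be the adjacency graph on the finite set $\{a:\lambda\in O_a\}$. When $O_{ab}\ne\emptyset$, put $d(a,b)=r-\log_2|O_{ab}|$.

**Corollary C.** In case 1, the nonzero generalized highest weight modules in $\mathcal B$ of highest weight $\lambda$ are classified by the functions $\varphi:\Gamma_\lambda\to\mathbb Z$ such that

* $\varphi(\lambda)$ is positive and even;
* $\varphi(a)\ge d(a,\lambda)$ for all $a$;
* $|\varphi(a)-\varphi(b)|=1$ for adjacent $a,b$.

The module attached to $\varphi$ contains $L(a)$ with multiplicity $\frac12(\varphi(a)-d(a,\lambda))$.

For $r=1$ this gives the two series of [Su, Lemma 4.4].

**Method.** We deform projective modules over $\mathbb C[[t]]$, as Soergel and Stroppel did in category $\mathcal O$ [So, St]. Their endomorphism algebra becomes an algebra of matrices of functions on $\Lambda$. We prove that a few properties determine such an algebra, and we compare it with an explicit model. The model is a version of Khovanov's arc algebra for Lee's Frobenius algebra $\mathbb C[t,X]/(X^2-t^2)$ [Le]. The ordering argument in Lemma 2 is inspired by [Kh].

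## 2. A matrix model

Put $t=u^2$. Define functions on $\Lambda$ by
$$z_i(\lambda)=\begin{cases}t&i\in\lambda,\\0&i\notin\lambda,\end{cases}\qquad X_i=(-1)^i(2z_i-t).$$
Let $Z$ be the $\mathbb C[t]$-algebra generated by the $z_i$.

The endpoints of a cup have opposite parity. So $O_a$ is defined by the equations $X_i=X_j$ for cups $(i,j)$ and $X_i=(-1)^{i+1}t$ for rays $i$. Thus each arc $\alpha$ of $a$ defines a function $X_\alpha$ on $O_a$. The functions attached to the cups are independent coordinates with values $\pm t$. If an adjacent $b$ is obtained by replacing $\alpha,\beta$, then
$$O_{ab}=\{\lambda\in O_a:X_\alpha=X_\beta\}.\tag{1}$$

Let $a\bar b$ be the union of the diagram of $a$ and the mirror image of the diagram of $b$. Its components are circles and lines. Each $\lambda\in O_{ab}$ orients it, downwards at the integers in $\lambda$ and upwards elsewhere.

Suppose $O_{ab}\neq\emptyset$. On $O_{ab}$, the function $X_i$ depends only on the component containing $i$. It is constant for a line, and the circles give independent coordinates. Hence $a\bar b$ has $r-d(a,b)$ circles, and $d(a,b)=0$ only if $a=b$.

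Number the rays of each diagram consecutively from left to right, so that far to the left ray number $k$ is at $k$. If $O_{ab}\ne\emptyset$, all rays point upwards, so each line joins a lower ray to an upper ray. Lines do not cross. Therefore
$$\text{each line joins two rays with the same number.}\tag{2}$$

Put $s_i(\lambda)=u$ if $X_i(\lambda)=t$, and $s_i(\lambda)=\sqrt{-1}\,u$ otherwise. For an arc or circle $C$, let $s_C=s_i$ for any $i$ on $C$. Define
$$\eta_{ab}(\lambda)=\prod_{i\in\lambda}s_i(\lambda)\Big/\prod_{C\text{ circle of }a\bar b}s_C(\lambda)\qquad(\lambda\in O_{ab}),$$
and let $\eta_{ab}$ vanish off $O_{ab}$. Its nonzero values are fourth roots of unity times $u^{d(a,b)}$. We have $\eta_{ab}=\eta_{ba}$, and $\eta_{aa}$ is the indicator function of $O_a$. In the situation of (1), $\eta_{ab}=s_\alpha$ on $O_{ab}$, so
$$\eta_{ab}\eta_{ba}=\ell_{ab}\quad\text{on }O_a.\tag{3}$$

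**Lemma 1.** Let $b$ be adjacent to $a$, obtained by replacing $\alpha,\beta$, and suppose $O_{abc}\ne\emptyset$. If $\alpha,\beta$ lie on the same component of $a\bar c$, then
$$O_{abc}=O_{ac},\qquad d(a,c)=d(b,c)+1,\qquad \eta_{ab}\eta_{bc}=\eta_{ac}.$$
Otherwise these conclusions hold with $a$ and $b$ exchanged.

*Proof.* An element of $O_{abc}$ orients both $a\bar c$ and $b\bar c$, so the replacement respects orientations.

If $\alpha,\beta$ lie on one component, the replacement splits off a circle. Also $X_\alpha=X_\beta$ on $O_{ac}$, so $O_{ac}\subset O_b$ by (1). The extra circle gives $\eta_{bc}=\eta_{ac}/s_\alpha$ on $O_{ac}$.

If they lie on different components, these are not both lines: the replacement would exchange their upper ends, contrary to (2). So the two components merge, and the first case applies to $b\bar c$. ∎

We next order $\Lambda$. The faces of the diagram of $a$ form a tree whose edges are the arcs. Root it at the unbounded face between rays number $0$ and $1$.

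Suppose the face just below a cup $\alpha$ is not the root. Call the arc leading from that face towards the root the *parent* $\alpha'$ of $\alpha$. Replacing $\alpha,\alpha'$ gives an element $a^\alpha$ adjacent to $a$. Put
$$F_\alpha=O_{a\,a^\alpha}=\{\lambda\in O_a:X_\alpha=X_{\alpha'}\}.$$
Different cups give different sets $F_\alpha$, hence different $a^\alpha$. The $F_\alpha$ have a common point, because their equations can be solved successively going away from the root.

**Lemma 2.** There is a well-ordering $\prec$ of $\Lambda$ with the following properties.

1. $a^\alpha\prec a$ whenever $\alpha$ has a parent.
2. If $c\prec a$ and $O_{ac}\ne\emptyset$, then some cup $\alpha$ of $a$ has a parent lying on the same component of $a\bar c$ as $\alpha$.

For $\alpha$ as in (2) we have $O_{ac}\subset F_\alpha$, so the first case of Lemma 1 applies to $a,a^\alpha,c$.

*Proof.* For $w\in\frac12+\mathbb Z$, let $D_a(w)$ be the depth of the face touching $w$. The function $D_a$ changes by $\pm1$ at each integer. It determines $a$: the cups match each upward step with the first later return to the previous level, if there is one.

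We have $D_a(w)=\frac12-w$ for $w\ll0$ and $D_a(w)=w-2r-\frac12$ for $w\gg0$. Hence
$$h(a)=\sum_w\Big(D_a(w)-\max\big(\tfrac12-w,\ w-2r-\tfrac12\big)\Big)$$
is a nonnegative integer. Order $\Lambda$ first by $h$, and well-order each level of $h$ arbitrarily.

Passing from $a$ to $a^\alpha$ lowers $D_a$ by $2$ between the endpoints of $\alpha$ and changes nothing else. This proves property 1.

For property 2, note that the faces of $a\bar c$ also form a tree, whose edges are the components. Root it at the face between lines $0$ and $1$ that lies outside all circles. Let $D(w)$ be the depth of the face containing $w$. The trees of $a$ and of $c$ map to this tree, taking roots to the root and edges to edges. In particular $D\le D_c$.

Direct all edges away from the roots, and call an arc of $a$ *reversed* if the map reverses its direction. Rays are never reversed. If no cup were reversed, then $D_a=D\le D_c$. This would give $a=c$ or $h(a)<h(c)$, contrary to $c\prec a$.

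Choose a reversed cup $\alpha$ of minimal depth. Let $f$ be the face below it and $\bar f$ the image of $f$. The component of $\alpha$ leads from $\bar f$ towards the root. So neither $\bar f$ nor $f$ is a root, and $\alpha'$ exists. By minimality $\alpha'$ is not reversed, so its component also leads from $\bar f$ towards the root. The two components therefore coincide. ∎

Let $A$ be the space of $\Lambda\times\Lambda$ matrices with finitely many nonzero entries whose $(a,b)$ entry lies in $Z\eta_{ab}$. Entries are multiplied pointwise. We regard $\eta_{ab}$ as a matrix supported in position $(a,b)$, write $1_a=\eta_{aa}$, and grade $A$ by $\deg u=1$. Call $\eta_{ab}$ an *arrow* if $a,b$ are adjacent.

**Proposition 3.** $A$ is a graded algebra, generated by the $1_a$ and the arrows. The relations of degree two among the arrows are exactly (R1)–(R3).

*Proof.* Let $a\neq c$ and $O_{ac}\ne\emptyset$. Apply Lemma 2 to the later of $a,c$. By Lemma 1, symmetry and induction on $d(a,c)$, the element $\eta_{ac}$ is a product of $d(a,c)$ arrows.

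For adjacent $a,b$, Lemma 1 and (3) show that $\eta_{ab}\eta_{bc}$ is $0$, or $\eta_{ac}$, or $\eta_{ab}\eta_{ba}\eta_{ac}=\ell_{ab}\eta_{ac}$. Hence $A$ is closed under multiplication.

The $\ell_{ab}$ span $V_a$. Indeed, the nearest rays on the two sides of an outermost cup $\alpha$ have opposite parity, so they give $\frac12(X_\alpha\pm t)$. The remaining $X_\alpha$ follow by induction on nesting. Since $V_a$ generates $Z|_{O_a}$, the arrows generate $A$.

Finally, a path $a,b,c$ with $a\ne c$ has product $0$ if $O_{abc}=\emptyset$. Otherwise its product is $\eta_{ac}$ by Lemma 1. Together with (3), this gives (R1)–(R3). ∎

Transposition is an anti-automorphism of $A$, and we use it to identify left and right modules. Each $A1_a$ is free of finite rank over $\mathbb C[t]$.

## 3. Rigidity

Put $R=\mathbb C[[t]]$ and $\hat Z=R[z_i:i\in\mathbb Z]$. For a finite nonempty $S\subset\Lambda$, let $\hat Z(S)$ be the ring of restrictions of $\hat Z$ to $S$. It is finite over $R$, and it is local because $z_i^2=tz_i$. An element is invertible as soon as one of its values is invertible in $R$. A function is a *unit on $S$* if its restriction lies in $\hat Z(S)^\times$.

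By comparing ranks,
$$\hat Z(O_a)=R[X_\alpha:\alpha\text{ a cup of }a]/(X_\alpha^2-t^2).$$
For $O_{ab}\neq\emptyset$, let $J_{ab}\subset\hat Z(O_a)$ be the ideal of functions supported on $O_{ab}$.

The set $O_{ab}$ is cut out of $O_a$ by $d(a,b)$ successive equations $X_\alpha=Y$, where $Y$ is $\pm t$ or another remaining coordinate. A function $f_0+f_1X_\alpha$, with $f_0,f_1$ independent of $X_\alpha$, vanishes where $X_\alpha=-Y$ exactly when it equals $f_1(X_\alpha+Y)$. By induction:
$$J_{ab}\text{ is generated by a function whose values on }O_{ab}\text{ have }t\text{-adic valuation }d(a,b).\tag{4}$$

A *system* is a family of functions $\xi_{ab}:\Lambda\to\mathbb C((u))$, with support exactly $O_{ab}$ and with $\xi_{aa}=\eta_{aa}$, such that

* **(S1)** $\xi_{ab}\xi_{bc}\in\hat Z\xi_{ac}$;
* **(S2)** $\xi_{ab}\xi_{ba}$ generates $J_{ab}$ whenever $O_{ab}\neq\emptyset$.

It defines a matrix algebra $H(\xi)=\bigoplus_{a,b}\hat Z\xi_{ab}$. By Proposition 3 and (4), $\eta$ is a system, and $H(\eta)=\hat A:=R\otimes_{\mathbb C[t]}A$.

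**Proposition 4.**

1. For every system $\xi$ there is a $\hat Z$-linear isomorphism $H(\xi)\cong\hat A$ fixing each $1_a$.
2. Every $\hat Z$-linear automorphism of $\hat A$ fixing each $1_a$ is conjugation by a family $g_a\in\hat Z(O_a)^\times$.

*Proof.* 1. Put $\gamma_{ab}=\xi_{ab}/\eta_{ab}$ on $O_{ab}$. We may replace $\xi_{ab}$ by $g_a\xi_{ab}g_b^{-1}$ for arbitrary nowhere vanishing functions $g_a$ on $O_a$. It suffices to make every $\gamma_{ab}$ a unit in this way. By (S2),
$$\gamma_{ab}\gamma_{ba}\text{ is a unit on }O_{ab}.\tag{5}$$

Call $(a,b,c)$ *tight* if $O_{abc}\neq\emptyset$ and $d(a,c)=d(a,b)+d(b,c)$. For a tight triple write $\xi_{ab}\xi_{bc}=f\xi_{ac}$ and $\xi_{cb}\xi_{ba}=f'\xi_{ca}$ with $f,f'\in\hat Z$. Multiply these equations and evaluate at a point of $O_{abc}$. By (S2) and (4), $ff'$ has valuation zero there, so $f$ is a unit on $O_{ac}$. The same argument applies to $\eta$. Thus, for a tight triple,
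$$O_{abc}=O_{ac}\quad\text{and}\quad\gamma_{ab}\gamma_{bc}/\gamma_{ac}\text{ is a unit on }O_{ac}.\tag{6}$$

We choose $g_a$ by recursion along $\prec$. Suppose $\gamma_{bc}$ is already a unit for all $b,c\prec a$. For each cup $\alpha$ with a parent, put $\gamma_\alpha=\gamma_{a\,a^\alpha}$, a function on $F_\alpha$. For $\alpha\ne\beta$, the triple $(a^\alpha,a,a^\beta)$ is tight by Lemma 1. Hence (5) and (6) give
$$\gamma_\alpha/\gamma_\beta\text{ is a unit on }F_\alpha\cap F_\beta.\tag{7}$$
Rescaling at $a$ does not change these ratios.

Let $\pi_\alpha:O_a\to F_\alpha$ be the retraction that replaces the coordinate $X_\alpha$ by $X_{\alpha'}$. It is given by a polynomial substitution, so it pulls back units to units. If $\beta\ne\alpha$ and $\beta'\neq\alpha$, then $\pi_\alpha(F_\beta)\subset F_\alpha\cap F_\beta$.

Treat the cups with parents in order of increasing depth. At the step for $\alpha$, rescale at $a$ by $(\gamma_\alpha\circ\pi_\alpha)^{-1}$. This makes $\gamma_\alpha$ equal to $1$. Suppose $\beta$ was treated earlier, so that $\gamma_\beta$ is a unit. By (7), the old $\gamma_\alpha$ was a unit on $F_\alpha\cap F_\beta$. So the rescaling factor is a unit on $F_\beta$, and $\gamma_\beta$ remains a unit.

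After these steps all $\gamma_\alpha$ are units. If $c\prec a$ and $O_{ac}\neq\emptyset$, Lemma 2 supplies a tight triple $(a,a^\alpha,c)$. By (6) and (5), $\gamma_{ac}$ and $\gamma_{ca}$ are units. This completes the recursion.

2. The automorphism multiplies each $\eta_{ab}$ by a unit $\gamma_{ab}$, and $\gamma_{ab}\gamma_{bc}=\gamma_{ac}$ on $O_{abc}$. Run the same recursion with "equals $1$" in place of "is a unit". It makes every $\gamma_{ab}$ equal to $1$, and now each rescaling factor lies in $\hat Z(O_a)^\times$. ∎

## 4. Deformed projective modules

Let $\mathfrak g=\mathfrak{gl}(m|n)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Let $\mathcal F$ be the category of finite-dimensional integral weight modules, with parity determined by the weight as in [BS4]. For a weight $\nu$ put $\nu^{(i)}=(\nu+\rho,\varepsilon_i)$, with $\rho$ as in [BS4].

A block of $\mathcal F$ is determined by its *core*. This records the integers that occur in only one of the lists $(\nu^{(i)})_{i\le m}$ and $(\nu^{(j)})_{j>m}$, and the list in which each occurs. Fix a block of atypicality $r$, and enumerate the integers outside its core increasingly as $(n_i)_{i\in\mathbb Z}$. A highest weight in the block is identified with the set $\lambda\in\Lambda$ of those $i$ for which $n_i$ occurs in both lists.

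Write $L(a)$, $K(a)$, $P(a)$ for the simple, Kac and indecomposable projective modules. We use the following known facts.

* **(F1)** The block is equivalent to the category of finite-dimensional $K_r^\infty$-modules, and $[P(a)]=\sum_{\lambda\in O_a}[K(\lambda)]$ [BS4, Theorems 1.1 and 2.1].
* **(F2)** $P(a)$ has simple socle $L(a)$, since $K_r^\infty$ is symmetric. Moreover $\operatorname{Hom}(P(b),P(a))$ is cyclic over $\operatorname{End}(P(a))$. Indeed, in the multiplication of [BS1, §6], the degree-two endomorphism attached to a cup turns an anticlockwise circle through that cup clockwise. So the diagram with all circles anticlockwise is a generator.
* **(F3)** For each polynomial $f$, some central element of $U(\mathfrak g)$ acts on modules of highest weight $\nu$ by $\sum_{i\le m}f(\nu^{(i)})-\sum_{j>m}f(\nu^{(j)})$ [Mu, Ch. 13].
* **(F4)** Typical Kac modules are simple, and they split off from finite-dimensional weight modules. Let $e^\pm$ be the product of all root vectors of $\mathfrak g_{\pm1}$. A highest weight vector $v$ of weight $\nu$ satisfies $e^+e^-v=\pm\prod_{i\le m<j}(\nu^{(i)}-\nu^{(j)})\,v$. See [Ka] and [Su, (4.8)].

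Let $\delta=\varepsilon_1+\dots+\varepsilon_m$. It is a character of $\mathfrak g_0$ with $\delta(\zeta)=1$. Let $\hat{\mathcal F}$ be the category of $\mathfrak g\otimes R$-modules that are finitely generated over $R$ and become sums of finite-dimensional integral simple $\mathfrak g_0$-modules after twisting by $-t\delta$. We keep the same parity convention.

Let $L_0(\nu)$ be the simple $\mathfrak g_0$-module of highest weight $\nu$, and let $W(\nu)$ be $L_0(\nu)\otimes R$ twisted by $t\delta$. By Frobenius reciprocity, $\operatorname{Hom}(\operatorname{Ind}_{\mathfrak g_0}^{\mathfrak g}W(\nu),M)$ is the multiplicity space of $L_0(\nu)$ in the twist of $M$. This functor is exact, commutes with reduction modulo $t$, and takes $R$-free modules to $R$-free modules.

Lifting idempotents, we obtain projective objects $\hat P(a)$, which are summands of such induced modules and reduce to $P(a)$. The $R$-module
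$$H_{ab}=\operatorname{Hom}(\hat P(b),\hat P(a))$$
is free, with reduction $\operatorname{Hom}(P(b),P(a))$. Put $H=\bigoplus H_{ab}$. By Nakayama's lemma there is a surjection
$$\pi:\hat P(a)\to\Delta(a):=\operatorname{Ind}_{\mathfrak g_0\oplus\mathfrak g_1}^{\mathfrak g}W(a).$$

Over $Q=\mathbb C((t))$, every weight $\nu+t\delta$ with $\nu$ integral is typical. By (F1) and (F4),
$$Q\otimes_R\hat P(a)\cong\bigoplus_{\lambda\in O_a}Q\otimes_R\Delta(\lambda),$$
and the summands are absolutely simple and pairwise nonisomorphic. Fix such isomorphisms. Then $H_{ab}$ is a full $R$-lattice in the space of functions $O_{ab}\to Q$. Composition is pointwise multiplication, with functions extended by zero.

**Lemma 5.** $H_{aa}=\hat Z(O_a)$.

*Proof.* By (F3), each $f\in R[x]$ gives a central element that acts on $\Delta(\lambda)$ by
$$\kappa_f+\sum_{i\in\lambda}\big(f(n_i+t)-f(n_i)\big),$$
where $\kappa_f\in R$ depends only on $f$ and the core. For finite $I\subset\mathbb Z$, consider the map
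$$R[x]\to R^I,\qquad f\mapsto\big((f(n_i+t)-f(n_i))/t\big)_{i\in I}.$$
Modulo $t$ it is $f\mapsto(f'(n_i))_i$, so it is surjective. Hence each $z_i|_{O_a}$ lies in $H_{aa}$, and $\hat Z(O_a)\subset H_{aa}$.

Suppose the inclusion is strict. Both sides are full lattices, so the image of $tH_{aa}\cap\hat Z(O_a)$ is a nonzero ideal of
$$\hat Z(O_a)/t\hat Z(O_a)=\mathbb C[z_i:i\in a]/(z_i^2).$$
Every nonzero ideal of this ring contains $\prod_{i\in a}z_i$. Thus $H_{aa}$ contains $t^{-1}\prod_{i\in a}z_i$, which has value $t^{r-1}$ at $a$ and vanishes elsewhere. This endomorphism kills $\ker\pi$. It therefore equals $\psi\pi$ for some $\psi:\Delta(a)\to\hat P(a)$, and $\pi\psi=t^{r-1}$.

Let $v$ be the highest weight generator of $\Delta(a)$. Then $\psi(v)$ is killed by $\mathfrak g_1$. By the PBW theorem, $\hat P(a)$ is projective over $R\otimes\bigwedge\mathfrak g_1$, so its $\mathfrak g_1$-invariants are $e^+\hat P(a)$. Write $\psi(v)=e^+w$, where $w$ has the same weight as $e^-v$. That weight space of $\Delta(a)$ is $Re^-v$. Hence
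$$t^{r-1}v=e^+\pi(w)\in Re^+e^-v=t^rRv,$$
because exactly $r$ of the factors in (F4) equal $t$ and the others are units. This is a contradiction. ∎

**Proposition 6.** There is a $\hat Z$-linear isomorphism $H\cong\hat A$ fixing each $1_a$.

*Proof.* By (F2), Nakayama's lemma and Lemma 5, we have $H_{ab}=\hat Z\xi_{ab}$ for some $\xi_{ab}$. We take $\xi_{aa}$ to be the identity. Since $H_{ab}$ is a full lattice, $\xi_{ab}$ has support $O_{ab}$. Condition (S1) is clear.

For (S2), let $f:P(b)\to P(a)$ be nonzero. Its image contains the socle $L(a)$, so by projectivity there is $g:P(a)\to P(b)$ with $fg\ne0$. Now $g$ is the reduction of a $\hat Z$-multiple of $\xi_{ba}$, so $f\xi_{ba}\ne0$ modulo $t$.

Thus multiplication by $\xi_{ba}$ is a map $H_{ab}\to H_{aa}$ that is injective modulo $t$. Its image is an $R$-direct summand of rank $|O_{ab}|$. The image lies in $J_{ab}$, which has the same rank, so the two are equal. Hence $\xi$ is a system, and Proposition 4 applies. ∎

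## 5. Koszulity

By Proposition 6 and (F1), $\bar A=A/tA$ is isomorphic to $K_r^\infty$, compatibly with the vertices. Both algebras are generated in degree one over their vertex idempotents. So each is the associated graded algebra of its radical filtration, and the isomorphism may be taken to be graded. We use two further known facts.

* **(F5)** $\bar A$ is Koszul and each $K(\mu)$ has a linear projective resolution. The Poincaré series of $\operatorname{Ext}_{\bar A}(K(\mu),L(c))$ is $p_{\mu,c}$. That of $\operatorname{Ext}_{\bar A}(L(a),L(c))$ is $\Pi_{ac}:=\sum_\mu p_{\mu,a}p_{\mu,c}$. See [BS2, §5] and [Br, §4].
* **(F6)** Suppose $j+1\in\mu$ and $j\notin\mu$, and let $\nu$ be obtained from $\mu$ by replacing $j+1$ with $j$. There is an exact sequence $0\to K(\mu)\to T\to K(\nu)\to0$ in which $T$ has a projective resolution involving only modules $P(b)$ with $b$ containing the cup $(j,j+1)$. Here $T$ is the image of a cell module under the exact projective functor that inserts this cup [BS2, §4].

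Let $E$ be the Yoneda algebra of $\bar A$, with $1_cE1_a=\operatorname{Ext}_{\bar A}(L(a),L(c))$. It is the quadratic dual of $\bar A$. It is generated by dual arrows $y_{ab}\in1_aE^11_b$ and has the anti-automorphism $y_{ab}\mapsto y_{ba}$.

### Step 1: change of rings

We use the operator of Gulliksen and Eisenbud; see [Ei]. Lift the minimal graded $\bar A$-resolution of $L(a)$ to graded projective $A$-modules $P_i$ with maps $\partial$. Write $\partial^2=t\theta$. As $t$ is regular, $\theta$ commutes with $\partial$. So $\theta$ defines a class $\omega_a\in1_aE^21_a$.

Let $\phi$ lift a chain map, of any degree, between two such resolutions. Then $\partial\phi-\phi\partial=t\chi$ for some $\chi$, and hence $\theta\phi-\phi\theta=\partial\chi+\chi\partial$. So the family $\omega=(\omega_a)$ is central in $E$.

The modules $P_i\oplus P_{i-1}\langle2\rangle$, with differential
$$(v,w)\mapsto(\partial v+tw,\,-\theta v-\partial w),$$
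form an $A$-projective resolution of $L(a)$. Indeed, reducing $v$ modulo $t$ maps this complex onto the original resolution, and $(tv,w)\mapsto(0,v)$ contracts the kernel.

Applying $\operatorname{Hom}_A(-,L(c))$ gives the cone of multiplication by $\omega$. So if $\omega$ acts injectively on $E$, then
$$\operatorname{Ext}^i_A(L(a),L(c))=1_c(E/\omega E)^i1_a,\quad\text{concentrated in internal degree }i.\tag{8}$$

### Step 2: a formula for $\omega$

The space $1_\mu E^21_\mu$ is dual to the space of quadratic relations $\varrho=\sum_b\kappa_bx_{\mu b}x_{b\mu}$ of $\bar A$ at $\mu$. By the construction of $\theta$, the value of $\varrho$ in $A$ is $\omega_\mu(\varrho)\,t1_\mu$.

Evaluate this identity of functions at the point $\mu$. For $b$ adjacent to $\mu$, the value $\eta_{\mu b}(\mu)^2$ is $\pm t$ if $b<\mu$ and is $0$ otherwise. Therefore
$$\omega_\mu=\sum_{b<\mu,\ b\text{ adjacent to }\mu}\pm\,y_{\mu b}\,y_{b\mu}.\tag{9}$$

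### Step 3: $\omega$ acts injectively

Order $\Lambda$ lexicographically, comparing largest elements first, and denote this total order by $\trianglelefteq$. It refines $\le$. The immediate predecessor of $\mu$ is
$$\mu^-=\{\mu_1-1,\mu_2,\dots,\mu_r\},$$
which is adjacent to $\mu$. Put $I_\mu=\sum_{\nu\trianglelefteq\mu}E1_\nu E$.

Fix $a$ and $c$. The quiver is locally finite, so in each degree only finitely many of the spaces $1_cE1_\nu E1_a$ are nonzero. Thus the ideals $I_\mu$ induce a finite filtration of $1_cE1_a$ in each degree.

Since $K(\mu)$ has a linear resolution, its Ext module is its quadratic dual [PP, Ch. 2]:
$$M_\mu:=\bigoplus_b\operatorname{Ext}_{\bar A}(K(\mu),L(b))=E1_\mu\Big/\sum_{b<\mu}Ey_{b\mu}.$$
The denominator lies in $I_{\mu^-}$. Using the anti-automorphism for the right-hand factor, we obtain the coefficientwise bound
$$\dim_q1_c(I_\mu/I_{\mu^-})1_a\le p_{\mu,a}\,p_{\mu,c}.\tag{10}$$

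Now suppose $\mu_1\le\min(a_1,c_1)$, and apply (F6) with $j=\mu_1-1$. The diagram of $c$ has no cup $(j,j+1)$, so $\operatorname{Ext}_{\bar A}(T,L(c))=0$. The connecting map $M_\mu\to M_{\mu^-}$ is therefore bijective on the $1_c$-components. It is $E$-linear of degree one, so it sends the generator to a multiple of $y_{\mu\mu^-}$. Consequently
$$p_{\mu^-,c}=q\,p_{\mu,c},\qquad 1_cE1_{\mu^-}\subset Ey_{\mu\mu^-}+I_{\mu^{--}}.$$
The same holds for $a$. By the anti-automorphism and (9),
$$1_cE1_{\mu^-}E1_a\ \subset\ Ey_{\mu\mu^-}y_{\mu^-\mu}E+I_{\mu^{--}}\ \subset\ \omega E+I_{\mu^{--}},$$
since every term of (9) with $b\ne\mu^-$ lies in $I_{\mu^{--}}$. So the layer indexed by $\mu^-$ vanishes in $1_c(E/\omega E)1_a$.

The product $p_{\mu,a}p_{\mu,c}$ vanishes unless $\mu\le a$ and $\mu\le c$, which forces $\mu_1\le\min(a_1,c_1)$. Summing (10) over the remaining layers therefore gives
$$\dim_q1_c(E/\omega E)1_a\ \le\ \Pi_{ac}-\sum_{\mu_1\le\min(a_1,c_1)}p_{\mu^-,a}\,p_{\mu^-,c}\ =\ (1-q^2)\Pi_{ac}.$$
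On the other hand, linear algebra gives
$$\dim_q1_c(E/\omega E)1_a=(1-q^2)\Pi_{ac}+q^2\dim_q\ker\big(\omega|_{1_cE1_a}\big).$$
Hence the kernel is zero, and (8) holds. Koszul algebras are quadratic, so together with Proposition 3 we have proved the following.

**Proposition 7.** $A$ is Koszul, and $x_{ab}\mapsto\eta_{ab}$ is an isomorphism $A_r\cong A$. The Poincaré series of $\operatorname{Ext}_A(L(a),L(c))$ is $(1-q^2)\Pi_{ac}$.

## 6. Proofs of the main results

### Proof of Theorem A

The simple $\mathfrak s$-modules are the restrictions of the simple $\mathfrak g$-modules. An atypical highest weight becomes integral after adding a multiple of the supertrace. So, after a parity change if necessary, $\mathcal B$ contains the restriction of a simple module from a block of $\mathcal F$ as in §4. Let $\mathcal B'$ be the Serre subcategory of $\mathcal C$ generated by all the $L(a)|_{\mathfrak s}$ from that block.

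Regard objects of $\mathcal C$ as $R$-modules through $t$. They are then exactly the finite-length objects in the category of $\mathfrak s\otimes R$-modules that are finitely generated over $R$ and are sums of finite-dimensional simple $\mathfrak s_0$-modules after twisting by $-t\delta$. Each $\hat P(a)|_{\mathfrak s}$ is projective in this category, because $\operatorname{Ind}_{\mathfrak g_0}^{\mathfrak g}$ restricts to $\operatorname{Ind}_{\mathfrak s_0}^{\mathfrak s}$.

The finite-length quotients of $\hat P(a)|_{\mathfrak s}$ lie in $\mathcal B'$. Hence $\operatorname{Ext}^1_{\mathcal C}(L(a),L)=0$ for every simple $L$ outside $\mathcal B'$. The contragredient duality, which fixes simple modules, gives the vanishing in the other direction. Thus $\mathcal B'$ is a direct summand of $\mathcal C$.

Let $\mathbb C_k$ be the even one-dimensional $\mathfrak g$-module given by $k\cdot\operatorname{str}$. For $M,M'\in\hat{\mathcal F}$, the matrix unit $E_{11}$ acts on $\operatorname{Hom}_{\mathfrak s\otimes R}(M,M')$ semisimply, with integer eigenvalues. Since $\mathfrak g=\mathfrak s\oplus\mathbb CE_{11}$,
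$$\operatorname{Hom}_{\mathfrak s\otimes R}(M,M')=\bigoplus_{k\in\mathbb Z}\operatorname{Hom}_{\mathfrak g\otimes R}(M,M'\otimes\mathbb C_k).\tag{11}$$
Tensoring with $\mathbb C_k$ shifts all $\nu^{(i)}$ by $k$ and changes the parity convention by $kn$. So, for $M,M'$ in our block, a term with $k\ne0$ can occur only if the core is empty and $kn$ is even. The core is empty exactly when $m=n=r$.

*Case 1.* Only $k=0$ occurs. The $\hat P(a)|_{\mathfrak s}$ are therefore the projective covers of the pairwise nonisomorphic simple objects of $\mathcal B'$, and their endomorphism algebra is $H\cong\hat A$. By Morita theory, $\bigoplus_a\operatorname{Hom}(\hat P(a),-)$ identifies $\mathcal B'$ with the finite-dimensional $\hat A$-modules.

These are the finite-dimensional $A$-modules on which $t$ is nilpotent. Each $\bar A1_a$ is finite-dimensional, so they are exactly the nilpotent modules. The quiver is connected, so $\mathcal B'=\mathcal B$. Finally $A\cong A_r$ by Proposition 7.

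*Case 2.* Now $k$ ranges over $N\mathbb Z$. The shift acts freely on $\Lambda$, so we may choose $\hat P(a+N)=\hat P(a)\otimes\mathbb C_N$. Tensoring then defines an $R$-linear automorphism $\sigma$ of $H$ that sends $1_a$ to $1_{a+N}$ and $z_i$ to $z_{i+N}$. By (11), the argument of Case 1 applies with $H/\sigma$ in place of $H$.

By (3), $\tau$ sends $\ell_{ab}$ to $-\ell_{a+1,b+1}$. The $\ell_{ab}$ span $V_a$, so $\tau$ fixes $t$ and sends $X_i$ to $-X_{i+1}$. Equivalently, it sends $z_i$ to $z_{i+1}$. Identify $H$ with $\hat A$. Then $\tau^{-N}\sigma$ is $\hat Z$-linear and fixes each $1_a$.

By Proposition 4(2), $\sigma$ and $\tau^N$ are isomorphic as automorphisms of the linear category with object set $\Lambda$. Their orbit algebras are therefore isomorphic. ∎

### Proof of Theorem B

Koszulity is part of Proposition 7. Tensoring a resolution with the flat $\mathbb C[t]$-module $R$ shows that $A$ and $\hat A$ have the same Ext groups between the modules $L(a)$.

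Finitely generated $\hat A$-modules are finite over $R$. If $M_0$ is a finite-length submodule of such a module $M$, then $M_0\cap t^kM=0$ for large $k$. So $M_0$ embeds in a finite-length quotient of $M$. This is the standard criterion for the bounded derived category of a Serre subcategory to embed fully faithfully. The Ext groups may therefore be computed among finite-dimensional modules.

Proposition 7 now gives the formula in case 1. In case 2, restrict the projective resolution to $\mathfrak s$, apply (11), and use the same criterion. ∎

### Proof of Corollary C

By Frobenius reciprocity, the modules in question are the nonzero finite-length quotients of $\Delta(\lambda)$. Under the equivalence, $\Delta(\lambda)$ corresponds to $\hat A1_\lambda$ modulo the functions that vanish at $\lambda$. Its component at $a$ is $Ru^{d(a,\lambda)}$ if $a\in\Gamma_\lambda$ and is zero otherwise. Each arrow of $\Gamma_\lambda$ acts by a nonzero constant times $u$.

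The graph $\Gamma_\lambda$ is connected, because $\eta_{a\lambda}$ is a product of arrows and does not vanish at $\lambda$. So a nonzero submodule has components $Ru^{\varphi(a)}$ for all $a\in\Gamma_\lambda$, with
$$\varphi(a)\ge d(a,\lambda),\qquad\varphi(a)\equiv d(a,\lambda)\pmod 2.$$
Such a family is a submodule exactly when $\varphi(a)\le\varphi(b)+1$ for all adjacent $a,b$.

By Lemma 1, $d(a,\lambda)$ and $d(b,\lambda)$ differ by $1$ for adjacent $a,b\in\Gamma_\lambda$. Hence the parity and submodule conditions together say that $\varphi(\lambda)$ is even and $|\varphi(a)-\varphi(b)|=1$ along edges. The quotient is nonzero exactly when $\varphi(\lambda)>0$.

Its component at $a$ has dimension $\frac12(\varphi(a)-d(a,\lambda))$. These dimensions determine $\varphi$, so different functions give nonisomorphic modules. ∎
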